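\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sz}[1]{\lVert #1\rVert}

\title{On the Non-Existence of EF1 and EFM Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaskar, Sricharan, and Vaish proved that every doubly monotone instance has an allocation that is envy-free up to one item (EF1). Whether EF1 allocations exist for \emph{arbitrary} valuations has remained open. We show that they need not. For every $n\ge 6$, we construct an instance with $n$ agents, $2n+1$ items, and only two distinct valuations that has no EF1 allocation. For $n\ge 18$, existence fails even for \emph{supermodular} valuations. Deciding existence is NP-complete for every fixed $n\ge 6$. Finally, we show that envy-freeness for mixed resources (EFM) cannot be guaranteed for monotone chores and a cake, again for every $n\ge 6$. Thus the recent EFM theorem for additive items and cake does not extend to monotone chores.
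\end{abstract}

\section{Introduction}

Indivisible items cannot always be divided without envy. The standard relaxation, \emph{envy-freeness up to one item} (EF1), tolerates envy between two agents if it disappears when a single item is deleted from one of their two bundles. EF1 allocations exist for monotone goods~\cite{LMMS} and for additive mixtures of goods and chores~\cite{ACIW}. Bhaskar, Sricharan, and Vaish~\cite{BSV} proved existence for all \emph{doubly monotone} instances, where each item is, for each agent, either always a good or always a chore.

Is any assumption on the valuations needed? For two agents, none is~\cite{Berczi}. For more agents the question goes back to B\'erczi et al.~\cite{Berczi}, and it is listed as open in recent work~\cite{survey,DI,SV}. We answer it by showing that EF1 allocations can fail to exist. The construction starts from the following observation.

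\begin{example}[\textbf{An item that fits nowhere}]\label{ex}
Six agents hold the bundles
\[
\{a,q_1\},\quad \{q_2\},\quad \{q_3\},\quad \{q_4\},\quad \{q_5\},\quad \emptyset .
\]
Everyone values these items additively, with $a$ worth $100$ and each chore $q_j$ worth $-10$. This allocation is EF1. Three agents have type $\sigma=+1$ and three have type $\sigma=-1$, so both types occur among the four agents who hold a lone chore. One more item $s$ adds $\sigma$ to the value of a bundle without chores, and $-\sigma$ to that of any other bundle. Every placement of $s$ violates EF1:
\begin{center}
\begin{tabular}{l|l|l}
$s$ is added to & envious agent & envied bundle\\ \hline
$\emptyset$ & type $+1$, holding a lone chore & $\{s\}$\\
$\{a,q_1\}$ & type $-1$, holding a lone chore & $\{a,q_1,s\}$\\
a lone chore held by type $+1$ & the recipient & $\{a,q_1\}$\\
a lone chore held by type $-1$ & the recipient & $\emptyset$
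\end{tabular}
\end{center}
\end{example}

The example is not yet a counterexample, since the holder of $a$ could take all the chores. The main step of our proof closes every such escape. We define a coarse ranking of bundles, common to all agents, under which an EF1 allocation must have one of three size patterns. Small perturbations of the ranking exclude two of the patterns and turn the third into Example~\ref{ex}.

A related obstruction arises when a divisible resource is present. Here the benchmark is \emph{envy-freeness for mixed resources} (EFM). It can be achieved for goods and cake~\cite{Bei}, and for doubly monotone items and bad cake~\cite{BSV}. The case of chores and cake was left open in~\cite{BSV}, and Aziz et al.~\cite{ALMS} settled it positively for additive valuations. We show that for general monotone chores the answer is negative.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
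\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Indivisible items} & \textbf{EF1} & \textbf{EFM, bad cake} & \textbf{EFM, cake}\\ \hline
Monotone goods & \checkmark~\cite{LMMS} & \checkmark~\cite{BSV} & \checkmark~\cite{Bei,BSV}\\
Additive goods and chores & \checkmark~\cite{ACIW} & \checkmark~\cite{BSV} & \checkmark~\cite{ALMS}\\
Monotone chores; doubly monotone & \checkmark~\cite{BSV} & \checkmark~\cite{BSV} & $\times$ (Theorem~\ref{thm:efm})\\
Arbitrary & $\times$ (Theorem~\ref{thm:main}) & $\times$ (Corollary~\ref{cor}) & $\times$ (Corollary~\ref{cor})\\ \hline
\end{tabular}
\caption{A \checkmark{} means existence for any number of agents. A $\times$ means a counterexample for every $n\ge 6$.}
\label{tab}
\end{table}

\paragraph*{Our Contributions}
\begin{enumerate}
\item For every $n\ge6$, there is an instance with $n$ agents, $2n+1$ items, and two distinct valuations that has no EF1 allocation (Theorem~\ref{thm:main}).
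\item For every $n\ge18$, there is an instance with $n$ agents, $2n$ items, and supermodular valuations that has no EF1 allocation (Theorem~\ref{thm:super}).
\item For every fixed $n\ge6$, deciding whether an EF1 allocation exists is NP-complete and requires exponentially many value queries (Theorem~\ref{thm:hard}).
\item For every $n\ge6$, there is an instance with $2n-1$ monotone chores and a homogeneous cake that has no EFM allocation (Theorem~\ref{thm:efm}).
\end{enumerate}
Table~\ref{tab} places these results beside the known guarantees. We do not settle either existence question for $n\in\{3,4,5\}$. We also leave EF1 open for identical, for nonnegative, and for submodular valuations.

\section{Related Work}

Beyond doubly monotone instances, EF1 is known to be achievable for two agents~\cite{Berczi} and for Boolean valuations~\cite{Berczi,BKPR,SV}. It is also achievable for identical three-valued (``trilean'') valuations, for three agents with separable single-peaked valuations~\cite{BKPR}, and for identical subadditive valuations under which the set of all items has nonnegative value~\cite{HPSY}. A weaker notion allows a deletion from \emph{each} of the two bundles. Bil\`o et al.~\cite{BLV} achieve it for nonnegative and for nonpositive valuations, and Dupr\'e la Tour and Igarashi~\cite{DI} derive guarantees of this kind from continuous division theorems.

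The closest negative result is due to Dupr\'e la Tour~\cite{D}, who gives three agents with a common non-monotone valuation and no \emph{balanced} EF1 allocation. There the bundle sizes are prescribed, and the instance has unbalanced envy-free allocations. In our setting the sizes must be forced by EF1 itself. Counterexamples are also known for stronger requirements, including envy-freeness up to any item~\cite{CS,Akrami,HT} and EF1 combined with Pareto optimality~\cite{MS,CN}.

EFM was introduced by Bei et al.~\cite{Bei}. As observed in~\cite{BSV}, their proof covers monotone goods. Aziz et al.~\cite{ALMS} obtain EFM for additive items and cake by finding an EF1 allocation that can be made envy-free with payments. Our proof of Theorem~\ref{thm:efm} uses a converse connection to payments, through the two-agent case of the cycle condition of Halpern and Shah~\cite{HS}.

\section{Preliminaries}

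This section concerns indivisible items. Mixed resources are defined in Section~\ref{sec:mixed}.

\paragraph*{Instances and allocations:}
An instance has a set $N$ of $n$ agents, a set $M$ of $m$ items, and valuations $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$. An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions all of $M$ into possibly empty bundles.

\paragraph*{Valuation classes:}
A valuation $v$ is \emph{doubly monotone} if, for each item $x$, the marginal $v(S\cup\{x\})-v(S)$ is nonnegative for all $S$ or nonpositive for all $S$. If all marginals are nonpositive, the items are \emph{monotone chores}. The valuation is \emph{supermodular} if every \emph{second difference}
\[
v(S\cup\{x,y\})-v(S\cup\{x\})-v(S\cup\{y\})+v(S),\qquad x,y\notin S,\ x\ne y,
\]
is nonnegative, and \emph{submodular} if every second difference is nonpositive.

\paragraph*{EF1 and strong envy:}
An allocation is \emph{EF1} if for all $i,k\in N$ there is a set $J$ with $|J|\le1$ and $v_i(A_i\setminus J)\ge v_i(A_k\setminus J)$. Let $v^+(S)$ and $v^-(S)$ be the largest and smallest values of a set obtained from $S$ by deleting at most one item. Write
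\[
S\prec_v T\quad\text{if}\quad v^+(S)<v(T)\ \text{ and }\ v(S)<v^-(T).
\]
Then $A$ is EF1 exactly when no pair $i,k$ has $A_i\prec_{v_i}A_k$. Note that $v^+(S)<v^-(T)$ implies $S\prec_vT$.

\paragraph*{Refinement:}
A valuation $v$ \emph{refines} a set function $t$ if $t(S)<t(T)$ implies $v(S)<v(T)$. In that case $S\prec_tT$ implies $S\prec_vT$, because the relation is a conjunction of strict comparisons between sets.

\section{EF1 for Non-Monotone Instances}

\begin{theorem}\label{thm:main}
For every $n\ge6$, there is an instance with $n$ agents, $2n+1$ items, and two distinct integer-valued valuations that has no EF1 allocation.
\end{theorem}

Section~\ref{sec:levels} defines the common ranking and determines the size patterns that it allows. Section~\ref{sec:two} refines the ranking so that each pattern fails.

\subsection{Forcing the Bundle Sizes}\label{sec:levels}

Fix $n\ge6$. The items consist of a set $Q$ of $2n-1$ \emph{regular} items, a \emph{prize} $a$, and a possibly empty set $D$ of further items. The \emph{size} of a set counts only its regular items: $\sz S=|S\cap Q|$. We give each set $S$ a \emph{level} $t(S)$. If $a\in S$, then
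\[
t(S)=-2\ \text{ when }\sz S=0,\qquad t(S)=2\ \text{ when }\sz S\ge1 .
\]
If $a\notin S$, the level is given by the second row below. The last two rows record the resulting values of $t^+$, and the values of $t^-$ that we will use.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
\sz S & 0 & 1 & 2 & 3,\dots,n-1 & n & n+1 & n+2,\dots,2n-2 & 2n-1\\ \hline
t(S)   & 0 & -4 & -6 & -5 & -4 & -3 & -1 & 1\\ \hline
t^+(S) & 0 & 0 & -4 & -5 & -4 & -3 & -1 & 1\\
t^-(S) & 0 & -4 & & & & & & -1
\end{array}
\]

Given an allocation $A$, let $w$ be the agent who holds the prize, and put $R=A_w\setminus\{a\}$. We call the other $n-1$ agents, and their bundles, \emph{ordinary}.

\begin{lemma}\label{lem:unenvied}
Suppose every $v_i$ refines $t$ and $A$ is EF1. Then $\sz R\ge1$, and
\begin{equation}\label{eq:R}
v_i(A_i)\ge v_i(R)\quad\text{for every ordinary agent } i.
\end{equation}
\end{lemma}

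\begin{proof}
By refinement, no two bundles of $A$ are related by $\prec_t$. Suppose $\sz R=0$. Then $t(A_w)=t^-(A_w)=-2$ and $t^+(A_w)=0$. The $n-1$ ordinary bundles have total size $2n-1$, so one of them, say $B$, has size at least $3$.
\begin{itemize}
\item If $\sz B\le n+1$, then $t^+(B)\le-3$, so $B\prec_tA_w$.
\item If $n+2\le\sz B\le2n-2$, the other $n-2$ ordinary bundles have total size at most $n-3$. One of them, say $E$, has size $0$. Then $t^+(B)=-1<t^-(E)$, so $B\prec_tE$.
\item If $\sz B=2n-1$, then $t^+(A_w)=0<1=t(B)$ and $t(A_w)=-2<-1=t^-(B)$, so $A_w\prec_tB$.
\end{itemize}
Each case is impossible. Hence $\sz R\ge1$ and $t(A_w)=2$.

Let $i$ be ordinary. Since $t^+(A_i)\le1$, we have $v_i^+(A_i)<v_i(A_w)$. EF1 therefore requires $v_i(A_i)\ge v_i^-(A_w)$. Consider a set other than $R$ obtained from $A_w$ by deleting at most one item. Either it has level $2$, or it has level $-2$, which happens only when $\sz R=1$ and $t(R)=-4$. In both cases its level exceeds $t(R)$. Thus $v_i^-(A_w)=v_i(R)$.
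\end{proof}

\begin{lemma}\label{lem:patterns}
Suppose every $v_i$ refines $t$ and $A$ is EF1. Then $A$ has one of the following patterns.
\begin{enumerate}
\item[\textup{(I)}] $\sz R=n$, and all ordinary bundles have size $1$.
\item[\textup{(II)}] $\sz R=1$, one ordinary bundle has size $n$, and the other ordinary bundles have size $1$.
\item[\textup{(III)}] $\sz R=2$, one ordinary bundle $Z$ has size $1$, and the other $n-2$ ordinary bundles have size $2$.
\end{enumerate}
In pattern \textup{(III)}, call the owners of these $n-2$ bundles \emph{pair holders}. Every pair holder $i$ satisfies
\begin{equation}\label{eq:Z}
v_i(A_i\setminus\{x\})\ge v_i(Z)\quad\text{for some }x\in A_i\cap Q .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unenvied} and refinement, $\sz R\ge1$ and every ordinary bundle has level at least $t(R)$.

First suppose $\sz R\ge n$. Each ordinary bundle has size at most $n-1$ and level at least $-4$, so it has size at most $1$. If $\sz R=n$, counting gives pattern (I). If $\sz R>n$, then $t(R)\ge-3$, so all ordinary bundles have size $0$. But then $\sz R=2n-1$, and $t(R)=1$ exceeds their level, a contradiction.

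Now suppose $1\le\sz R\le n-1$. The total size of the ordinary bundles is between $n$ and $2n-2$. So some ordinary bundle $B$ has size between $2$ and $2n-2$, and $t^+(B)<0$. It follows that no ordinary bundle $E$ has size $0$, since otherwise $B\prec_tE$.

If no ordinary bundle had size $1$, all would have size $2$, and $\sz R=1$. Their level $-6$ would be below $t(R)=-4$. Hence some ordinary bundle $Z$ has size $1$. Since $t^-(Z)=-4$, there is no ordinary bundle of size $3,\dots,n-1$, as such a bundle has $t^+=-5$.

If some ordinary bundle has size at least $n$, we get pattern (II), because $R$ and the other $n-2$ ordinary bundles each have size at least $1$. Otherwise all ordinary bundles have size $1$ or $2$, and $\sz B=2$. Then $t(R)\le t(B)=-6$ forces $\sz R=2$, and counting gives pattern (III).

Finally, a pair holder $i$ has $t(A_i)=-6<t^-(Z)$. She therefore envies $Z$, even after a deletion from $Z$. Deleting an item of $D$ from $A_i$ leaves its level unchanged. So her envy must be removed by deleting a regular item from $A_i$, which is~\eqref{eq:Z}.
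\end{proof}

\subsection{An Instance with Two Valuations}\label{sec:two}

Let $Q=\{1,\dots,2n-1\}$, $D=\{s\}$, and $K=10n$. Each agent has a type $\sigma\in\{+1,-1\}$, with at least three agents of each type. An agent of type $\sigma$ values $S$ at $K\,t(S)+\pi_\sigma(S)$, where
\[
\pi_\sigma(S)=
\begin{cases}
x & \text{if } S=\{x\},\ x\in Q,\\
x+2n\sigma & \text{if } S=\{x,s\},\ x\in Q,\\
-\sigma & \text{if } S=\{x,y,s\}\text{ for distinct }x,y\in Q,\\
\text{the third largest element of }Q\setminus S & \text{if } a\notin S\text{ and }\sz S=n,\\
0 & \text{otherwise.}
\end{cases}
\]
Since $|\pi_\sigma(S)|<4n<K/2$, both valuations refine $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $A$ is an EF1 allocation of this instance. We exclude the patterns of Lemma~\ref{lem:patterns} in turn.

\emph{Pattern (I).} Let $y$ be the third largest element of $Q\setminus R$. Everyone values $R$ at $-4K+y$. Since $|Q\setminus R|=n-1\ge5$, at least two elements of $Q\setminus R$ are smaller than $y$. They lie in different bundles, so one of them, say $x$, is not accompanied by $s$. Its owner has value $-4K+x<-4K+y$, contradicting~\eqref{eq:R}.

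\emph{Pattern (II).} Let $i$ own the bundle of size $n$, and let $y$ be the third largest element of $Q\setminus A_i$. Deleting a regular item from $A_i$ lowers its level, and deleting $s$ does not change its value. Hence $v_i^+(A_i)=v_i(A_i)=-4K+y$. The elements of $Q\setminus A_i$ lie one each in $R$ and in the other ordinary bundles. Two of them exceed $y$, so one of these sets is exactly $\{x\}$ for some $x>y$. We have
\[
v_i^-(\{x\})=v_i(\{x\})=-4K+x>v_i^+(A_i).
\]
This contradicts~\eqref{eq:R} if $\{x\}=R$, and it contradicts EF1 if $\{x\}$ is an ordinary bundle.

\emph{Pattern (III).} Only two agents are not pair holders, so there are pair holders of both types. Let $c$ be the regular item in $Z$. There are four possible locations for $s$.
\begin{itemize}
\item Suppose $s\in R$. A pair holder of type $-1$ values her bundle at $-6K$ and $R$ at $-6K+1$. This contradicts~\eqref{eq:R}.
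\item Suppose $s\in Z$. A pair holder of type $+1$ values $Z$ at $-4K+c+2n$, and each of her own two items at no more than $-4K+2n-1$. This contradicts~\eqref{eq:Z}.
\item Suppose a pair holder of type $+1$ has $s$. She values her bundle at $-6K-1$ and $R$ at $-6K$. This contradicts~\eqref{eq:R}.
\item Suppose a pair holder of type $-1$ has $s$. Deleting a regular item leaves her a set $\{x,s\}$ of value $-4K+x-2n<-4K$, while she values $Z$ at $-4K+c$. This contradicts~\eqref{eq:Z}.\qedhere
\end{itemize}
\end{proof}

\subsection{Supermodular Valuations and Hardness}

Under a doubly monotone valuation, the marginal value of an item never changes sign. Under a supermodular valuation, it changes sign at most once as the bundle grows. Even this much non-monotonicity is enough to destroy existence.

\begin{theorem}\label{thm:super}
For every $n\ge18$, there is an instance with $n$ agents, $2n$ items, and supermodular valuations that has no EF1 allocation.
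\end{theorem}

The proof, in Appendix~\ref{app:super}, again uses Lemma~\ref{lem:patterns}. It dispenses with $s$, and instead lets the agents rank the regular items differently.

In the instance of Section~\ref{sec:two}, lowering the value of a single set restores existence. Hiding such a set gives the following result, proved in Appendix~\ref{app:hard}.

\begin{theorem}\label{thm:hard}
Fix $n\ge6$. Deciding whether an $n$-agent instance has an EF1 allocation is NP-complete when the valuations are integer-valued and given by Boolean circuits. With value oracles, every deterministic algorithm needs at least $2^{m-2n-1}$ queries in the worst case, for each $m\ge 2n+1$.
\end{theorem}

\section{Approximate Envy-Freeness for Mixed Resources}\label{sec:mixed}

\subsection{Preliminaries for Mixed Instances}

We use the model of~\cite{BSV}. In addition to the items there is a divisible resource $[0,1]$. Agent $i$ values a measurable piece $C$ at $v_i(C)=\int_Cf_i$, for an integrable density $f_i$. The resource is a \emph{cake} if all densities are nonnegative, and a \emph{bad cake} if all are nonpositive. An allocation partitions both resources. It gives agent $k$ a set of items $M_k$ and a piece $C_k$, which together are worth $v_i(M_k)+v_i(C_k)$ to agent $i$.

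\paragraph*{Envy-freeness for mixed resources:}
An allocation is \emph{EFM} if, whenever $i$ envies $k$, we have $v_i(C_i)\ge0$, $v_i(C_k)\le0$, and
\[
v_i(M_i\setminus\{x\})+v_i(C_i)\ge v_i(M_k\setminus\{x\})+v_i(C_k)\quad\text{for some }x\in M_i\cup M_k .
\]
For cake, the definition in~\cite{ALMS} is more demanding, so our counterexamples apply to it as well.

\subsection{EFM for Monotone Chores and Cake}

\begin{theorem}\label{thm:efm}
For every $n\ge6$, there is an instance with $n$ agents, $2n-1$ monotone chores, and a cake that has no EFM allocation. All agents have the same constant density. The valuations of the chores can be taken all submodular, or all supermodular.
\end{theorem}

The idea is to make the cake too small to affect which pairs of chores an agent may hold, but large enough that everyone holding a pair must get some. These agents cannot envy one another. We arrange that two of them would nevertheless gain in total by exchanging their pairs.

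\paragraph*{Construction:}
Split the chores into classes $X_1,X_2,X_3$ whose cardinalities differ by at most one. Split the agents into types $1,2,3$, with at least two agents of each type. An agent $i$ of type $j$ gives a chore $x\in X_\ell$ the \emph{rank} $\rho_i(x)=(\ell-j)\bmod 3$. We describe a pair of chores by its two classes. Each type has two kinds of \emph{bonus pairs}:
\[
\begin{array}{c|ccc|c}
\text{type} & \text{rank of }X_1 & \text{rank of }X_2 & \text{rank of }X_3 & \text{bonus pairs}\\ \hline
1 & 0&1&2 & 23,\ 33\\
2 & 2&0&1 & 13,\ 11\\
3 & 1&2&0 & 12,\ 22
\end{array}
\]
Set $\pi_i(\{x\})=-3n\rho_i(x)$. Set $\pi_i(S)=1$ if $S$ is a bonus pair for $i$, and $\pi_i(S)=0$ for all remaining sets. Let
\[
v_i(S)=-\phi(|S|)+\pi_i(S),
\]
where $\phi$ is either $\phi(k)=10nk^2$ or $\phi(k)=10nk(4n-k)$. Every agent has the constant density $2n$.

Since $\pi_i$ takes values in $[-6n,1]$, its second differences are less than $20n$ in absolute value. The two choices of $\phi$ have second differences $20n$ and $-20n$, so they make $v_i$ submodular and supermodular, respectively. Both satisfy $\phi(k+1)-\phi(k)\ge10n$ for $0\le k\le2n-2$. Hence
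\begin{equation}\label{eq:gap}
|S|>|T|\quad\Longrightarrow\quad v_i(T)-v_i(S)\ge4n-1>2n .
\end{equation}
In particular, the items are monotone chores.

\begin{proof}[Proof of Theorem~\ref{thm:efm}]
Suppose an EFM allocation exists. Let $p_k$ be the common value of $C_k$, so that $\sum_kp_k=2n$. By~\eqref{eq:gap}, no agent has two or more chores beyond another agent's number. Thus one agent $z$ has a single chore $c$, and the other $n-1$ agents hold pairs. Every type includes a pair holder. The table is invariant under a cyclic shift of classes and types, so we may assume $c\in X_1$.

By~\eqref{eq:gap}, every pair holder $i$ envies $z$, even after $c$ is deleted. So $p_z=0$, and $v_i(\{x\})+p_i\ge v_i(\{c\})$ for some $x\in M_i$. Since $p_i<3n$, this gives $\rho_i(x)\le\rho_i(c)$. Consequently,
\begin{equation}\label{eq:forbid}
\text{no type-1 agent holds a pair $23$ or $33$, and no type-3 agent holds a pair $22$.}
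\end{equation}

Some pair holder $k$ has $p_k\ge2n/(n-1)>2$, and nobody envies her. Every pair holder $i$ therefore has $\pi_i(M_i)+p_i>2$, and so $p_i>0$. It follows that no pair holder is envied. Adding the two no-envy inequalities for pair holders $i$ and $k$ cancels the cake and gives
\begin{equation}\label{eq:swap}
\pi_i(M_i)+\pi_k(M_k)\ge\pi_i(M_k)+\pi_k(M_i).
\end{equation}

Suppose some agent $k$ holds a pair $23$ or $33$, and let $i$ be a pair holder of type $1$. By~\eqref{eq:forbid}, neither holds one of her own bonus pairs, while $\pi_i(M_k)=1$. This contradicts~\eqref{eq:swap}.

Hence every chore of $X_3$ is paired with a chore of $X_1\setminus\{c\}$. Since $|X_1|-1\le|X_3|$, these pairs exhaust $X_1\setminus\{c\}$. So every pair is of kind $13$ or $22$, and some agent $k$ holds a pair $22$. Let $i$ be a pair holder of type $3$. By~\eqref{eq:forbid}, $i$ holds a pair $13$ and $k$ is not of type $3$. Again the left side of~\eqref{eq:swap} is $0$ while $\pi_i(M_k)=1$, a contradiction.
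\end{proof}

\subsection{The Scope of the Bad Cake Guarantee}

The theorem of~\cite{BSV} states that every instance with doubly monotone items and a bad cake has an EFM allocation. Its assumption on the items cannot be dropped.

\begin{corollary}\label{cor}
For every $n\ge6$, EFM allocations can fail to exist for arbitrary valuations of the items, both with a cake and with a bad cake.
\end{corollary}

\begin{proof}
Add to the instance of Theorem~\ref{thm:main} a resource of constant density $1/2$ or $-1/2$. It changes each comparison by at most $1/2$, and the values of sets of items are integers. So the items of an EFM allocation would form an EF1 allocation.
\end{proof}

By Theorem~\ref{thm:efm}, the assumption on the divisible resource cannot be dropped either. It can, however, be weakened to a condition on total values. The argument simulates a homogeneous resource by a heterogeneous one, as in~\cite{ALMS}.

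\begin{proposition}
Suppose the items are doubly monotone and the densities, which may change sign, satisfy $\int_0^1f_i\le0$ for all $i$. Then an EFM allocation exists.
\end{proposition}

\begin{proof}
Apply the theorem of~\cite{BSV} with the constant densities $\lambda_i=\int_0^1f_i$. Let $\alpha_k$ be the length of the piece given to agent $k$. Lyapunov's convexity theorem (see~\cite{DS}) implies that, for any finitely many finite nonatomic measures, there is a measurable partition $(C_k)$ of $[0,1]$ with $\mu(C_k)=\alpha_k\,\mu([0,1])$ for every $k$ and each of the measures $\mu$. Apply this to the positive and negative parts of all the $f_i$. The new pieces satisfy $\int_{C_k}f_i=\alpha_k\lambda_i$, so every quantity in the definition of EFM is unchanged.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:super}}\label{app:super}

We use the standard device of slightly perturbing a strictly convex function of cardinality. The use of several conflicting orders was suggested by Dushnik's suitable sets of permutations~\cite{Dushnik}, though we need no result about them.

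\emph{Rankings.} Take $D=\emptyset$. Write $n=\ell_1+\ell_2+\ell_3$ with the summands as equal as possible. Place $Q$ on a circle and cut it into consecutive arcs $I_1,\dots,I_6$ with $\ell_1,\ell_2,\ell_3,\ell_1,\ell_2,\ell_3-1$ items. Each arc has at most $\lceil n/3\rceil$ items, and any three cyclically consecutive arcs have at most $n$ items in total.

Split the agents into groups $N_1,\dots,N_6$, each with at least $q=\lfloor n/6\rfloor\ge3$ members. An agent $i\in N_j$ gives the regular items the ranks $\rho_i=0,1,\dots,2n-2$ in circular order, starting at the first item $e_j$ of $I_j$. For nonempty $X\subseteq Q$, put $\rho_i(X)=\min_{x\in X}\rho_i(x)$.

\emph{Valuations.} Let $L=4n^2-4n$, and define
\begin{align*}
&h(0)=0,\qquad h(1)=n^2-L,\qquad h(k)=k^2-L\quad(k\ge2),\\
&g(0)=h(n+1)+1,\qquad g(k)=2Lk^2\quad(k\ge1).
\end{align*}
For $X\subseteq Q$, let $v_i(X\cup\{a\})=g(|X|)$ and $v_i(X)=h(|X|)+\pi_i(X)/(8n)$, where
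\[
\pi_i(X)=
\begin{cases}
-\rho_i(X) & \text{if }|X|=1,\\
\rho_i(X) & \text{if }|X|=2,\\
-\rho_i(Q\setminus X)-\tfrac12 & \text{if }|X|=n,\\
0&\text{otherwise.}
\end{cases}
\]
The perturbations $\pi_i(X)/(8n)$ are smaller than $1/4$ in absolute value. The unperturbed values are integers, and they satisfy
\begin{align*}
h(2)<h(3)<\dots<h(n)=h(1)&<h(n+1)<g(0)<h(n+2)<\cdots\\
&\cdots<h(2n-2)<0<h(2n-1)=1<g(1)<g(2)<\cdots .
\end{align*}
Hence every $v_i$ refines $t$.

\emph{Supermodularity.} Consider the second difference of $v_i$ at $S,x,y$. There are three cases.
\begin{itemize}
\item Suppose $a\notin S\cup\{x,y\}$. The quantity $h(k+1)-2h(k)+h(k-1)$ equals $2n^2-4n+4$ for $k=1$, equals $n^2+1$ for $k=2$, and equals $2$ for $k\ge3$. The perturbations change it by less than $1$.
\item Suppose $a\in S$. The quantity $g(k+1)-2g(k)+g(k-1)$ equals $4L+g(0)>0$ for $k=1$, and equals $4L$ for $k\ge2$.
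\item Suppose $a\in\{x,y\}$. Adding a regular item to a set containing $a$ raises its value by at least $2L$. Adding it to a subset of $Q$ raises the value by at most $L+1$, since all subsets of $Q$ have values in $[-L,1]$.
\end{itemize}
In every case the second difference is positive.

\emph{Non-existence.} Suppose $A$ is EF1, and apply Lemma~\ref{lem:patterns}.

In pattern (I), inequality~\eqref{eq:R} says that each ordinary agent holds her lowest-rank item of $Q\setminus R$. This is impossible for two ordinary agents from the same group.

In pattern (II), let $i$ own the bundle of size $n$, and let $x$ be her lowest-rank item of $Q\setminus A_i$. Then $v_i^+(A_i)=v_i(A_i)<v_i(\{x\})=v_i^-(\{x\})$. This contradicts~\eqref{eq:R} if $\{x\}=R$, and it contradicts EF1 if $\{x\}$ is an ordinary bundle.

In pattern (III), write $Z=\{c\}$. Disjoint sets have different ranks, so~\eqref{eq:R} and~\eqref{eq:Z} give
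\[
\rho_i(R)<\rho_i(A_i)<\rho_i(c)\qquad\text{for every pair holder }i.
\]
Shift the indices of arcs and groups cyclically so that $c\in I_6$, and order $Q$ linearly starting from $e_1$. For each pair holder $i\in N_j$, there are then items $r_i\in R$ and $x_i\in A_i$ with
\[
e_j\le r_i<x_i<c .
\]
The items $x_i$ are distinct and lie outside $R\cup\{c\}$. Since $|N_6|\ge3$, the group $N_6$ contains a pair holder, so $R$ contains an item $r\in I_6$. Let $r'$ be the other item of $R$, and put $W=I_4\cup I_5\cup I_6$.

If $r'\in W$, then $W$ contains $r$, $r'$, $c$, and all $n-2$ items $x_i$. This contradicts $|W|\le n$.

If $r'\notin W$, then every pair holder $i$ in $N_4\cup N_5\cup N_6$ has $r_i=r$, and so $x_i\in I_6$. There are at least $3q-2$ such agents. Counting $r$ and $c$ as well gives $|I_6|\ge3q$. But $|I_6|\le\lceil n/3\rceil\le2q+2<3q$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

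EF1 can be checked with polynomially many evaluations, so the problem is in NP.

Start from the instance of Section~\ref{sec:two}, with valuations $v_i$, and add a set $Y$ of new items. Let $X=\{1,\dots,n\}\subseteq Q$. For a family $\mathcal F\subseteq2^Y$, define
\[
u_i(S)=
\begin{cases}
-5K & \text{if } S=X\cup T\text{ for some }T\in\mathcal F,\\
v_i(S\setminus Y)&\text{otherwise.}
\end{cases}
\]
We claim that the new instance has an EF1 allocation if and only if $\mathcal F\ne\emptyset$.

If $\mathcal F=\emptyset$, the items of $Y$ never affect a value. Deleting them from an EF1 allocation would give an EF1 allocation of the original instance, and there is none.

If $T\in\mathcal F$, give $X\cup T\cup\{a\}$ to agent $1$. Give one of the remaining regular items to each other agent, and add $s$ and $Y\setminus T$ to the bundle of agent $2$. Agent $1$ has the maximum value $2K$ and envies nobody. Every other bundle is worth between $-5K$ and $0$ to every agent. Envy towards agent $1$ therefore disappears when $a$ is deleted. Envy among the other agents disappears when the envious agent deletes her regular item, which leaves her with value $0$. This proves the claim.

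For NP-hardness, let $Y$ be the variables of a Boolean formula, and let $\mathcal F$ consist of the sets of true variables of its satisfying assignments. Circuits for the $u_i$ can be built in polynomial time.

For the query bound, answer all queries according to $\mathcal F=\emptyset$. An algorithm that never queries the set $X\cup T$ cannot distinguish this instance from the one with $\mathcal F=\{T\}$. So it must make at least $2^{|Y|}=2^{m-2n-1}$ queries. \qed

\end{document}
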